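\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}

\begin{document}

\title[Deformations with one-dimensional orbits]{Global deformations of projective bundles with one-dimensional orbits}
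\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rational homogeneous manifold $\bP(T_{\bP^3})$ has a projective global deformation which is not almost homogeneous. This settles the first open case of a question of Schrack. In fact, the general orbit of the connected automorphism group of the limit is a curve, which is the smallest dimension possible. We prove the same for every $\bP^k$-bundle $\bP(E)$ over a projective manifold of dimension $n$ with $2\le n\le k$. We also construct, in every dimension $\ge 6$, almost homogeneous Fano manifolds with a global deformation which is Fano but not almost homogeneous.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a compact complex manifold and $\Delta\subset\bC$ the unit disk. A \emph{global deformation} of $X$ is the central fiber $X_0$ of a proper submersion $p\colon\sX\to\Delta$ whose other fibers $X_t$ are isomorphic to $X$. It is called \emph{projective} if $p$ is. We write $o(X)$ for the largest dimension of an orbit of $\Aut^0X$, which is the generic rank of $H^0(T_X)\otimes\sO_X\to T_X$. Thus $X$ is almost homogeneous if and only if $o(X)=\dim X$.

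By the work of Hwang and Mok (\cite{HM05}, \cite[\S3.3]{Mok16}), a rational homogeneous manifold with $b_2=1$ has no nontrivial projective global deformation, apart from one exception found by Pasquier and Perrin \cite{PP10}. The exceptional limit is still almost homogeneous. For $b_2=2$, Schrack showed in \cite[Thm.~5.4]{Sch16} that the open orbit can be lost: for every $r\ge0$, the almost homogeneous Fano manifold $\bP(T_{\bP^2}\oplus\sO(1)^{\oplus r})$ has a global deformation which is neither almost homogeneous nor Fano. His proof rests on Str\o mme's degenerations of rank-$2$ bundles on the plane \cite{Str83}, and he left the following question open \cite[Rem.~5.6]{Sch16}:
\begin{question}\label{qu:tangent}
Does $\bP(T_{\bP^n})$, $n\ge3$, have a global deformation which is not almost homogeneous?
\end{question}
By \cite[Thm.~5.1]{PS14}, every nontrivial projective global deformation of $\bP(T_{\bP^n})$ is the projectivization of an unstable bundle on $\bP^n$. Such limits were constructed by Hwang for odd $n$ and by Peternell and Schrack for even $n$, see \cite[\S6]{PS14}, but these examples did not decide the question.

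If $o(X)\ge1$, then $o(X_0)\ge1$ by semicontinuity of $h^0(T_{X_t})$. Schrack's theorem therefore also suggests:
\begin{question}\label{qu:small}
Let $X$ be almost homogeneous. How small can $o(X_0)$ be? Is $X_0$ almost homogeneous if all fibers of the family are Fano?
\end{question}

In this article we answer Question~\ref{qu:tangent} affirmatively for $n=3$, and we answer both parts of Question~\ref{qu:small}. Our main result (Theorem~\ref{thm:main}) is that
\[
\bP\bigl(T_{\bP^n}\oplus\sO_{\bP^n}(1)^{\oplus r}\bigr)
\]
has a projective global deformation with $o(X_0)=1$ for all $n\ge2$ and $r\ge1$, and also for $r=0$ if $n\in\{2,3\}$. The case $r=0$, $n\ge4$ remains open.

For $r\ge1$ this is a special case of a theorem on arbitrary vector bundles whose rank exceeds the dimension of the base (Theorem~\ref{thm:large}). It also yields, in every dimension $\ge3$, a \emph{homogeneous} manifold with $b_2=2$ and a deformation with $o(X_0)=1$. We can then list all pairs $(\dim,b_2)$ for which a rational homogeneous manifold can lose its open orbit (Corollary~\ref{cor:range}). Theorem~\ref{thm:fano} shows that the open orbit can also be lost in a family of Fano manifolds.

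The hardest case is $T_{\bP^3}$. Here we start from a cubic vector field whose zero scheme consists of two disjoint double lines of genus $-3$. Vector fields of this kind are known in the theory of foliations, where their conormal bundles give instantons of charge $5$; see Corr\^ea--Jardim--Marchesi \cite{CJM19} and Muniz \cite[Ex.~4.6]{Mun22}. The new point is that they produce degenerations of the tangent bundle. For this we use a bundle with a nilpotent endomorphism, an idea taken from the constructions of low rank bundles by Mohan Kumar \cite{MK97} (see also \cite{MPR03}).

Section~\ref{sec:fields} contains a criterion for $o(\bP(F))=1$, and section~\ref{sec:degen} extends Str\o mme's construction to higher rank and dimension. These are applied to bundles of large rank in section~\ref{sec:large} and to $T_{\bP^3}$ in section~\ref{sec:p3}. The consequences for homogeneous and almost homogeneous manifolds are drawn in section~\ref{sec:examples}.

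All manifolds are connected. As in \cite{Sch16}, $\bP(E)$ parametrizes hyperplanes in the fibers of $E$. The fiber of $E$ at a point $p$ is written $E|_p$.

\section{Vector fields on projective bundles}\label{sec:fields}
Let $F$ be a vector bundle on a projective manifold $Y$. A \emph{derivation} of $F$ is a $\bC$-linear map of sheaves $D\colon F\to F$ such that $D(fe)=v(f)e+fD(e)$ for some vector field $v$, called the \emph{symbol} of $D$. The local derivations form the middle term of the Atiyah sequence \cite{Ati57}
\begin{equation}\label{eq:atiyah}
0\longrightarrow \End F\longrightarrow \At F\longrightarrow T_Y\longrightarrow0 .
\end{equation}
A derivation is the same as a fiberwise linear vector field on the total space of $F^*$, so it induces a vector field on $\pi\colon\bP(F)\to Y$. In a local trivialization one sees that this gives an isomorphism
\[
\At F/(\sO_Y\cdot\id)\cong\pi_*T_{\bP(F)} .
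\]

\begin{lem}\label{lem:fields}
Let $F$ and $G\ne0$ be vector bundles on $Y$ with $H^0(G^*)=0$ and $H^0(F)\neq0$, and let
\[
0\longrightarrow G\longrightarrow F\stackrel{\sigma}{\longrightarrow}\sI_Z\longrightarrow0
\]
be exact, where $Z\subset Y$ is empty or of codimension $2$. Call a global derivation $D$ of $F$ with symbol $v$ \emph{adapted} if $\sigma\circ D=v\circ\sigma$.
\begin{enumerate}[(i)]
\item\label{it:adapted} Every vector field on $\bP(F)$ is induced by an adapted derivation. Every adapted derivation satisfies $v(\sI_Z)\subset\sI_Z$ and $D(G)\subset G$.
\item\label{it:one} If $D|_G\in\bC\cdot\id$ for every adapted $D$, then $\Aut^0\bP(F)$ acts trivially on $Y$ and $o(\bP(F))=1$.
\end{enumerate}
\end{lem}
\begin{proof}
A vector field on $\bP(F)$ is given by local derivations $D_i$ with a common symbol $v$ such that $D_i-D_j=f_{ij}\cdot\id$. The maps
\[
\delta_i:=\sigma\circ D_i-v\circ\sigma\colon F\longrightarrow\sO_Y
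\]
are $\sO_Y$-linear, and $\delta_i-\delta_j=f_{ij}\sigma$. Their restrictions to $G$ therefore glue to a section of $G^*$, which must be zero. So $\delta_i$ factors through $\sI_Z$, and by the Riemann extension theorem $\delta_i=f_i\sigma$ for a holomorphic function $f_i$. The $D_i-f_i\cdot\id$ glue to an adapted derivation. The two inclusions in (\ref{it:adapted}) follow directly from $\sigma\circ D=v\circ\sigma$.

For (\ref{it:one}), let $D$ be adapted with $D|_G=c\cdot\id$. Then $v=0$, so $\Aut^0\bP(F)$ acts trivially on $Y$. The endomorphism $D-c\cdot\id$ vanishes on $G$. Since $\Hom(\sI_Z,F)=H^0(F)$, it has the form $w\mapsto\sigma(w)e$ with $e\in H^0(F)$. At the point of $\bP(F)$ given by $0\ne\varphi\in F^*|_p$, the associated vector field has the value $\varphi(e(p))\,\sigma(p)$ modulo $\varphi$. As $e$ varies, these vectors span at most a line, so $o(\bP(F))\le1$. Finally, $\rk F\ge2$, so every $e\ne0$ gives a nonzero vector field.
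\end{proof}
The last step also shows that
\begin{equation}\label{eq:many}
h^0(T_{\bP(F)})\ge h^0(F).
\end{equation}

\section{Degenerations of vector bundles}\label{sec:degen}
In this section, $E$ is a vector bundle of rank $\ge2$ on a projective manifold $Y$, and $s\in H^0(E)$ is a section whose zero scheme $Z$ is either empty or a local complete intersection of codimension $2$. If $\rk E>2$ and $Z\neq\emptyset$, then $Z$ is larger than expected.

\begin{prop}\label{prop:degen}
Suppose that there are a rank-$2$ vector bundle $A$, an exact sequence
\begin{equation}\label{eq:A}
0\longrightarrow\sO_Y\stackrel{a}{\longrightarrow}A\stackrel{b}{\longrightarrow}\sI_Z\longrightarrow0
\end{equation}
and a homomorphism $\psi\colon A\to E$ with $\psi(a)=s$. Then there is a vector bundle $\sE$ on $Y\times\Delta$ such that $E_t:=\sE|_{Y\times\{t\}}\cong E$ for $t\ne0$, together with a vector bundle $G$ on $Y$ and exact sequences
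\begin{gather}
0\longrightarrow G\longrightarrow E_0\stackrel{\sigma}{\longrightarrow}\sI_Z\longrightarrow0,\label{eq:E0}\\
0\longrightarrow E/\sO_Ys\longrightarrow G\longrightarrow\sO_Z\longrightarrow0.\label{eq:G}
\end{gather}
In particular $G^*=(E/\sO_Ys)^*\subset E^*$. The family $\bP(\sE)\to\Delta$ is projective.
\end{prop}
\begin{proof}
Put $\nu:=a\circ b\colon A\to A$, so that $\nu^2=0$. We claim that
\[
(b,\psi)\colon A\to\sO_Y\oplus E\qquad\text{and}\qquad(\nu,\psi)\colon A\to A\oplus E
\]
are injective on every fiber. At $p\notin Z$, both $b$ and $\nu$ have kernel $\bC a(p)$, and $\psi(a(p))=s(p)\ne0$. Near $p\in Z$, the sequence \eqref{eq:A} is a Koszul complex: in a suitable frame $e_1,e_2$ of $A$ we have $a=u_1e_1+u_2e_2$, where $u_1,u_2$ give a basis of $\sI_{Z,p}/\mathfrak m_p\sI_{Z,p}$. The components of $s=u_1\psi(e_1)+u_2\psi(e_2)$ span this space as well, because $Z$ is the zero scheme of $s$. Hence $\psi$ has rank $2$ at $p$, and the claim follows.

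On $Y\times\Delta$ consider the map of pulled back bundles
\[
\Phi:=(t\cdot\id-\nu,\ \psi)\colon A\longrightarrow A\oplus E,
\]
and let $\sE$ be its cokernel. For $t\ne0$ the first component is invertible, so $E_t\cong E$. For $t=0$ the map is fiberwise injective by the claim. Thus $\sE$ is locally free, and $\bP(\sE)$ is a closed submanifold of $\bP(A\oplus E)\times\Delta$.

At $t=0$ the image of $\Phi$ lies in $\sO_Ya\oplus E$. Let $G\subset E_0$ be the quotient of $\sO_Ya\oplus E$ by this image. It is the cokernel of $(-b,\psi)$, hence locally free, and $E_0/G=A/\sO_Ya\cong\sI_Z$. The first projection induces a surjection $G\to\sO_Y/\sI_Z$ with kernel $E/\psi(\ker b)=E/\sO_Ys$. This gives \eqref{eq:G}, and dualizing gives the description of $G^*$.
\end{proof}

\begin{lem}\label{lem:exist}
The hypothesis of Proposition~\ref{prop:degen} holds in each of the following cases:
\begin{enumerate}[(i)]
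\item\label{it:empty} $Z=\emptyset$;
\item\label{it:two} $\rk E=2$, and some $f\in H^0(\det E)$ has no zero on $Z$;
\item\label{it:serre} $\det N_{Z|Y}\cong\sO_Z$, $H^2(\sO_Y)=0$ and $H^1(E)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (\ref{it:empty}) take $A=\sO_Y^{\oplus2}$, $a=(1,0)$ and $\psi=(s,0)$.

In case (\ref{it:two}) take
\[
A=\{(e,g)\in E\oplus\sI_Z\mid s\wedge e=fg\},
\]
with $a=(s,0)$ and with $\psi$ and $b$ the two projections. Then \eqref{eq:A} is a pullback of the Koszul sequence of $s$, so it is exact. The sheaf $A$ is locally free off $Z$ by \eqref{eq:A}, and near $Z$ it is isomorphic to $E$.

In case (\ref{it:serre}) we use the Serre construction \cite[Ch.~I, \S5.1]{OSS80}. We have $\sExt^1(\sI_Z,\sO_Y)\cong\det N_{Z|Y}\cong\sO_Z$. As $H^2(\sO_Y)=0$, a generator of this sheaf lifts to a class $\theta\in\Ext^1(\sI_Z,\sO_Y)$, and the middle term $A$ of the corresponding extension is locally free. The map $s\colon\sO_Y\to E$ extends to $A$ if and only if $s_*\theta\in\Ext^1(\sI_Z,E)$ vanishes. Since $H^1(E)=0$, the natural map
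\[
\Ext^1(\sI_Z,E)\longrightarrow H^0\bigl(\sExt^1(\sI_Z,\sO_Y)\otimes E\bigr)\cong H^0(E|_Z)
\]
is injective. It sends $s_*\theta$ to $s|_Z=0$.
\end{proof}
\begin{rem}
Case (\ref{it:empty}) is the familiar degeneration of an extension to a direct sum, and case (\ref{it:two}) is a version of Str\o mme's construction \cite[\S4]{Str83}. Case (\ref{it:serre}) is the one needed for $T_{\bP^3}$.
\end{rem}

\section{Bundles of large rank}\label{sec:large}
If the rank exceeds the dimension of the base, or if the base is a surface, a general section of a high twist is all we need.

\begin{thm}\label{thm:large}
Let $E$ be a vector bundle on a projective manifold $Y$ of dimension $n\ge2$. Assume that $\rk E>n$ or $\rk E=n=2$. Then $\bP(E)$ has infinitely many pairwise non-isomorphic projective global deformations $X_0=\bP(E_0)\to Y$ such that $\Aut^0X_0$ acts trivially on $Y$ and $o(X_0)=1$.
\end{thm}
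\begin{proof}
Put $N:=h^0(\End E)+h^0(T_Y)$. Replacing $E$ by $E\otimes H^{\otimes d}$, with $H$ very ample and $d\gg0$, changes neither $\bP(E)$ nor $N$. So we may assume that $E$ is globally generated, that $H^0(E^*)=H^1(E^*)=0$ (here we use $n\ge2$), and that
\begin{equation}\label{eq:jets}
H^0(E)\longrightarrow\bigoplus_{i=1}^N E/\mathfrak m_{p_i}^2E
\end{equation}
is surjective for any $N$ distinct points $p_i$. Indeed, the last property holds as soon as $E\otimes H^{\otimes(1-2N)}$ is globally generated.

We will apply Proposition~\ref{prop:degen} to a general $s\in H^0(E)$. Then $H^0(G^*)\subset H^0(E^*)=0$, and $h^0(E_0)\ge h^0(E)>0$ by semicontinuity, so Lemma~\ref{lem:fields} applies to \eqref{eq:E0}. By \eqref{eq:many}, $h^0(T_{X_0})$ tends to infinity with $d$, which gives infinitely many different $X_0$. It remains to show that every adapted derivation of $E_0$ is scalar on $G$.

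Suppose first that $\rk E>n$. A general $s$ has no zeros, so Lemma~\ref{lem:exist}~(\ref{it:empty}) applies and $G=E/\sO_Ys$. We claim that a general $s$ is annihilated by no nonzero global derivation of $E$. Let $\tilde D\ne0$ be such a derivation. The value $(\tilde De)(p)$ depends only on the $1$-jet of $e$ at $p$, and for general $p$ it is a nonzero linear function of this jet. By \eqref{eq:jets}, the kernel of $\tilde D$ on $H^0(E)$ has codimension at least $N$. By \eqref{eq:atiyah}, these kernels are parametrized by a projective space of dimension at most $N-1$. Their union is therefore not dense in $H^0(E)$, which proves the claim.

Now let $D$ be any global derivation of $G$, and let $\rho\colon E\to G$ be the projection. Locally there are derivations $\tilde D$ of $E$ with $\rho\circ\tilde D=D\circ\rho$, and two of them differ by a homomorphism $E\to\sO_Ys$. Since $H^1(E^*)=0$, there is a global one. It satisfies $\tilde Ds=cs$ for some $c\in\bC$. By the claim $\tilde D=c\cdot\id$, and so $D=c\cdot\id$.

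Suppose next that $\rk E=n=2$. Here we argue as in \cite[Thm.~5.4]{Sch16}. The zero scheme $Z$ of a general $s$ is finite and reduced, and $\det E$ is globally generated, so Lemma~\ref{lem:exist}~(\ref{it:two}) applies. For $d\gg0$ we have $H^0(T_Y\otimes E^*)=H^1(T_Y\otimes\det E^*)=0$. The Koszul sequence
\[
0\longrightarrow\det E^*\longrightarrow E^*\longrightarrow\sI_Z\longrightarrow0
\]
then gives $H^0(T_Y\otimes\sI_Z)=0$. The symbol of an adapted derivation $D$ preserves $\sI_Z$, so it vanishes on $Z$, and hence is zero. Thus $D|_G$ is an endomorphism of a line bundle, that is, a scalar.
\end{proof}

\section{The tangent bundle of $\bP^3$}\label{sec:p3}
Let $x_0,x_1,y_0,y_1$ be homogeneous coordinates on $\bP^3$, and consider the skew lines $L=\{x_0=x_1=0\}$ and $L'=\{y_0=y_1=0\}$. With $\lambda:=x_0y_1+x_1y_0$, put
\[
P_0=\lambda x_0-x_1^2y_1,\quad P_1=\lambda x_1+x_0^2y_0,\quad R_0=-x_1y_1^2,\quad R_1=x_0y_0^2 .
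\]
The $P_i$ have bidegree $(2,1)$ in $(x,y)$, and the $R_j$ have bidegree $(1,2)$. By the Euler sequence, the cubic vector field
\[
P_0\,\partial_{x_0}+P_1\,\partial_{x_1}+R_0\,\partial_{y_0}+R_1\,\partial_{y_1}
\]
defines a section $s$ of $E:=T_{\bP^3}(2)$. We also need the quartics
\begin{align*}
q&:=y_0R_1-y_1R_0=x_0y_0^3+x_1y_1^3,\\
q'&:=x_0P_1-x_1P_0=x_0^3y_0+x_1^3y_1,
\end{align*}
and we write $\xi=x_1/x_0$ and $\eta=y_1/y_0$.

\begin{lem}\label{lem:zeros}
The zero scheme $Z$ of $s$ is the disjoint union of the double lines $C$ and $C'$ given by
\[
\sI_C=(q)+\sI_L^2,\qquad\sI_{C'}=(q')+\sI_{L'}^2 .
\]
It is a local complete intersection with $\det N_{Z|\bP^3}\cong\sO_Z$ and $H^0(\sO_Z(-5))=0$.
\end{lem}
\begin{proof}
We first show that $s$ has no zero outside $L\cup L'$. At such a zero we would have $x\ne0$, $y\ne0$ and $(P,R)=\mu\cdot(x,y)$ for some $\mu\in\bC$. In particular $q=q'=0$.

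If $x_1=0$, then $q'=0$ gives $y_0=0$. So $R=0$ and $\mu=0$, whereas $P_0=x_0^2y_1\neq0$. If $x_0=0$, then in the same way $y_1=0$ and $\mu=0$, whereas $P_1=x_1^2y_0\ne0$. Hence $x_0x_1\ne0$, and then also $y_0y_1\ne0$. Now $q=q'=0$ means $\xi\eta^3=\xi^3\eta=-1$, so $\eta=\pm\xi$. The equation $P_0/x_0=R_0/y_0$ reads
\[
\xi+\eta-\xi^2\eta+\xi\eta^2=0 .
\]
Its left-hand side is $2\xi$ for $\eta=\xi$ and $2\xi^3$ for $\eta=-\xi$, a contradiction.

Next we determine the scheme structure. On the chart $y_0=1$ we have $q=x_0+\eta^3x_1$ and
\[
s=q\,\partial_\eta+(P_0-x_0R_0)\,\partial_{x_0}+(P_1-x_1R_0)\,\partial_{x_1}.
\]
The functions $q,x_1,\eta$ are coordinates on this chart. The last two coefficients of $s$ are homogeneous of degree $2$ in $x$, so modulo $q$ they equal $x_1^2h_0(\eta)$ and $x_1^2h_1(\eta)$ for polynomials $h_0,h_1$. If these had a common root $\eta_0$, then $s$ would vanish on the whole line $\{q=0,\ \eta=\eta_0\}$, which we have just excluded. So on this chart
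\begin{equation}\label{eq:local}
\sI_Z=(q,x_1^2)=(q)+\sI_L^2 .
\end{equation}
This argument only uses the bidegrees, the shape of $q$ and the absence of zeros outside $L\cup L'$. It therefore applies on the chart $y_1=1$ and, with $x$ and $y$ interchanged and $q'$ in place of $q$, on the charts $x_0=1$ and $x_1=1$. Thus $Z=C\sqcup C'$ is a local complete intersection.

On the smooth surface $S:=\{q=0\}\setminus L'$, the expressions $x_1/y_0^3$ and $-x_0/y_1^3$ agree. They define a section of $\sO_S(-2)$ with zero divisor $L$. Since $C$ is the divisor $2L$ on $S$, we obtain exact sequences
\begin{gather*}
0\longrightarrow\sO_C(-4)\longrightarrow N_{C|\bP^3}\longrightarrow\sO_C(4)\longrightarrow0,\\
0\longrightarrow\sO_L(2)\longrightarrow\sO_C\longrightarrow\sO_L\longrightarrow0 .
\end{gather*}
Hence $\det N_{C|\bP^3}\cong\sO_C$ and $H^0(\sO_C(-5))=0$. The same holds for $C'$.
\end{proof}

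As $H^2(\sO_{\bP^3})=H^1(T_{\bP^3}(2))=0$, Lemma~\ref{lem:exist}~(\ref{it:serre}) and Proposition~\ref{prop:degen} now give a degeneration $E_0$ of $E$ and a rank-$2$ bundle $G$. The curve $Z$ is invariant under the flow of
\[
v_0:=x_0\,\partial_{x_0}+x_1\,\partial_{x_1},
\]
and it has no other infinitesimal symmetries:

\begin{lem}\label{lem:symm}
Every vector field $v$ on $\bP^3$ with $v(\sI_Z)\subset\sI_Z$ is a multiple of $v_0$.
\end{lem}
\begin{proof}
The flow of $v$ preserves $L$ and $L'$. So $v$ is represented by an element of $\mathfrak{gl}_2\oplus\mathfrak{gl}_2$ acting on $x$ and $y$ separately. It induces a vector field $\alpha(\xi)\partial_\xi+\beta(\eta)\partial_\eta$ on $\bP^1\times\bP^1$, where $\alpha$ and $\beta$ are polynomials of degree at most $2$. We have to show that $\alpha=\beta=0$.

The embedded tangent space of $C$ at a point $(0:y)\in L$ is the plane cut out by the linear form $q(\,\cdot\,,y)$. Hence the induced vector field is tangent to the curve $\{q=0\}\subset\bP^1\times\bP^1$, and likewise to $\{q'=0\}$. Tangency to $\xi^3\eta=-1$ means that
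\[
3\,\frac{\alpha(\xi)}{\xi}+\frac{\beta(\eta)}{\eta}=0\qquad\text{for }\eta=-\xi^{-3}.
\]
The first summand lies in the span of $\xi^{-1},1,\xi$, and the second in the span of $\xi^{-3},1,\xi^3$. So $\alpha=\alpha_1\xi$ and $\beta=\beta_1\eta$ with constants satisfying $3\alpha_1+\beta_1=0$. Tangency to $\xi\eta^3=-1$ gives $\alpha_1+3\beta_1=0$, so $\alpha_1=\beta_1=0$.
\end{proof}

It turns out that $v_0$ does not lift to $\bP(E_0)$ either.

\begin{thm}\label{thm:p3}
The manifold $X_0=\bP(E_0)$ is a projective global deformation of $\bP(T_{\bP^3})$. The group $\Aut^0X_0$ acts trivially on $\bP^3$, and $o(X_0)=1$.
\end{thm}
\begin{proof}
The first statement is part of Proposition~\ref{prop:degen}. We have $H^0(G^*)\subset H^0(\Omega^1_{\bP^3}(-2))=0$ and $h^0(E_0)\ge h^0(E)>0$. By Lemma~\ref{lem:fields}, it suffices to show that every adapted derivation $D$ of $E_0$ is scalar on $G$.

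By \eqref{eq:G}, $c_1(G)=c_1(E)=10$. The groups $H^0(E(-5))$, $H^1(\sO_{\bP^3}(-5))$ and $H^0(\sO_Z(-5))$ vanish, so \eqref{eq:G} also gives $H^0(G(-5))=0$. A rank-$2$ bundle with $c_1=0$ and no sections is stable, hence simple \cite[Ch.~II, \S1.2]{OSS80}. Thus $G$ is simple, and we only need to show that the symbol of $D$ is zero. Assume that it is not. By Lemma~\ref{lem:symm}, we may rescale $D$ so that its symbol is $v_0$.

The Lie bracket with $v_0$, taken on $\bC^4$, induces a derivation of $E$ with symbol $v_0$. The bidegrees of $P_i$ and $R_j$ show that $[v_0,s]=s$. So
\[
D':=[v_0,\,\cdot\,]-\id
\]
annihilates $s$, and it induces derivations of $E/\sO s$, of $G^*\subset E^*$ and of $G$, all denoted by $D'$. Since $G$ is simple,
\begin{equation}\label{eq:c}
D|_G=D'+c\cdot\id\qquad\text{for some }c\in\bC .
\end{equation}
As $v_0$ vanishes on $L\cup L'$, both sides act on the fibers of $G$ along these lines. We compare their eigenvalues.

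Let $p\in L$ be a point of the chart $y_0=1$. The frame $y_0^3\partial_{y_1}$, $y_0^3\partial_{x_0}$, $y_0^3\partial_{x_1}$ of $E$ consists of eigenvectors of $D'$ with eigenvalues $-1,-2,-2$. The coordinates $\eta,x_0,x_1$ are eigenfunctions of $v_0$ with eigenvalues $0,1,1$. So the module of algebraic sections of $E^*$ over the chart is a direct sum of eigenspaces of $D'$ with positive integer eigenvalues. This property passes to the submodule of sections of $G^*$, and to its quotient $G^*|_p$. Therefore the eigenvalues of $D'$ on $G|_p$ are negative integers.

By \eqref{eq:local}, $\sI_Z$ is generated near $p$ by $u_1=q$ and $u_2=x_1^2$, and $v_0(u_j)=ju_j$. Choose a frame $e_1,e_2,e_3$ of $E_0$ near $p$ with $\sigma(e_1)=u_1$, $\sigma(e_2)=u_2$ and $\sigma(e_3)=0$. Then $k:=u_2e_1-u_1e_2$ and $e_3$ form a frame of $G$. Since $D$ is adapted, $g_j:=De_j-je_j$ lies in $G$ for $j=1,2$. Hence
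\[
Dk=3k+u_2g_1-u_1g_2\equiv3k\pmod{\mathfrak m_pG}.
\]
So $3$ is an eigenvalue of $D$ on $G|_p$, and \eqref{eq:c} shows that $c$ is an integer with $c>3$.

Now let $p'\in L'$ be a point of the chart $x_0=1$. Here all signs are reversed. The frame $x_0^3\partial_{x_1}$, $x_0^3\partial_{y_0}$, $x_0^3\partial_{y_1}$ has eigenvalues $1,2,2$, the coordinates $\xi,y_0,y_1$ have eigenvalues $0,-1,-1$, and the generators $q'$, $y_1^2$ of $\sI_Z$ have eigenvalues $-1,-2$. The same argument gives $c<-3$, a contradiction.
\end{proof}

\section{Deformations of homogeneous and almost homogeneous manifolds}\label{sec:examples}
The manifold $\bP(T_{\bP^n}\oplus\sO(1)^{\oplus r})$ is a smooth divisor of bidegree $(1,1)$ in $\bP^n\times\bP^{n+r}$, so it is Fano. It is homogeneous for $r=0$ and almost homogeneous for all $r$ by \cite[Cor.~4.3]{Sch16}.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $r\ge0$, and assume that $r\ge1$ if $n\ge4$. Then $\bP(T_{\bP^n}\oplus\sO_{\bP^n}(1)^{\oplus r})$ has a projective global deformation $X_0$ with $o(X_0)=1$. In particular, $X_0$ is not almost homogeneous. No global deformation has a smaller value of $o$.
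\end{thm}
\begin{proof}
For $(n,r)=(3,0)$ this is Theorem~\ref{thm:p3}, and Theorem~\ref{thm:large} covers the other cases. The last statement follows from the semicontinuity of $h^0(T_{X_t})$.
\end{proof}

\begin{cor}\label{cor:homog}
The following rational homogeneous manifolds have a projective global deformation $X_0$ which is not almost homogeneous:
\begin{enumerate}[(i)]
\item\label{it:flags} every flag manifold of $\mathrm{SL}_4(\bC)$ with $b_2\ge2$;
\item\label{it:twofactors} $\bP^2\times\bP^1$ and $\bP^a\times\bP^b$ for all $a,b\ge2$, where one can achieve $o(X_0)=1$;
\item\label{it:threefactors} every product of at least three projective spaces of positive dimension.
\end{enumerate}
\end{cor}
\begin{proof}
Up to isomorphism, the manifolds in (\ref{it:flags}) are $\bP(T_{\bP^3})$, $\bP(\Omega^1_{\bP^3})$ and the complete flag bundle of $T_{\bP^3}$. With $E_0$ as in Theorem~\ref{thm:p3}, they deform to $\bP(E_0)$, $\bP(E_0^*)$ and the complete flag bundle of $E_0$. Dualizing derivations shows that the same vector fields of $\bP^3$ lift to $\bP(E_0)$ and to $\bP(E_0^*)$, and vector fields on the flag bundle descend to $\bP(E_0)$. So in all three cases $\Aut^0X_0$ acts trivially on $\bP^3$.

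For (\ref{it:twofactors}), apply Theorem~\ref{thm:large} to $\sO_{\bP^2}^{\oplus2}$, and to $\sO_{\bP^a}^{\oplus(b+1)}$ with $2\le a\le b$.

For (\ref{it:threefactors}), note that $o(X\times X')=o(X)+o(X')$, so it suffices to deform a subproduct. If two factors have dimension $\ge2$, use (\ref{it:twofactors}). Otherwise there is a subproduct $\bP^1\times\bP^1\times\bP^b$ with $b\ge1$, and Theorem~\ref{thm:large} applies to $\sO_{\bP^1\times\bP^1}^{\oplus(b+1)}$.
\end{proof}

\begin{cor}\label{cor:range}
Let $m,\rho\ge1$. A rational homogeneous manifold of dimension $m$ with $b_2=\rho$ and with a non-almost homogeneous projective global deformation exists if and only if $m\ge3$ and $2\le\rho\le m$.
\end{cor}
\begin{proof}
In this range, Corollary~\ref{cor:homog} applies to $\bP^2\times\bP^{m-2}$ if $\rho=2$, and to $(\bP^1)^{\rho-1}\times\bP^{m-\rho+1}$ if $\rho\ge3$.

Conversely, every rational homogeneous manifold $X$ satisfies $b_2(X)\le\dim X$. If $b_2(X)=1$, every projective global deformation is isomorphic to $X$, unless $X$ is the variety of lines on the five-dimensional quadric (\cite{HM05}, \cite[\S3.3]{Mok16}). In that case the only other limit is the $G_2$-horospherical manifold of \cite{PP10}, by a theorem of Hwang and Li \cite{HL}, and it is almost homogeneous. Finally, $m=\rho=2$ means $X=\bP^1\times\bP^1$, whose limits are Hirzebruch surfaces.
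\end{proof}

We turn to the second part of Question~\ref{qu:small}. The central fiber below comes from the direct sum of a Schwarzenberger bundle and a trivial bundle.

\begin{thm}\label{thm:fano}
For every $m\ge6$ there is a projective family $(X_t)_{t\in\Delta}$ of $\bP^{m-3}$-bundles over $\bP^3$ such that:
\begin{enumerate}[(i)]
\item\label{it:allfano} $X_t$ is an $m$-dimensional Fano manifold for every $t$, including $t=0$;
\item\label{it:general} the $X_t$, $t\ne0$, are isomorphic to each other and almost homogeneous;
\item\label{it:special} $X_0$ is not almost homogeneous.
\end{enumerate}
\end{thm}
\begin{proof}
Take coordinates $x_0,\dots,x_3$ on $\bP^3$ and $z_0,\dots,z_{m-1}$ on $\bP^{m-1}$. Let $X_t\subset\bP^3\times\bP^{m-1}$ be defined by $M_t(z)\,x=0$, where
\[
M_t(z)=\begin{pmatrix}z_0&z_1&z_2&z_3\\ z_1&z_2+tz_5&z_3&z_4\end{pmatrix}.
\]
For every $x\ne0$ and every $t$, these are two independent linear equations in $z$, as one sees from the coefficients of $z_0,\dots,z_4$. So the $X_t$ form a $\bP^{m-3}$-bundle over $\bP^3\times\Delta$. By adjunction $K_{X_t}^*=\sO(2,m-2)|_{X_t}$, which proves (\ref{it:allfano}).

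Let $t\ne0$, and use $z_2+tz_5$ as a coordinate in place of $z_5$. Then $M_t$ consists of two symmetric $2\times2$ blocks with independent entries, so $X_t$ does not depend on $t$. With two-dimensional vector spaces $U$ and $W$, we can regard $x$ as an element of $U\otimes W$ and $M_t$ as an element of $S^2U^*\otimes W^*$. The equations say that their contraction in $U^*$ vanishes, so $\mathrm{GL}(U)\times\mathrm{GL}(W)$ acts on $X_t$. The tensors $x$ of rank $2$ form an open orbit in $\bP^3$. Such an $x$ identifies $W^*$ with $U$, and its stabilizer contains a copy of $\mathrm{SL}(U)$. The solutions $M_t$ then form the representation
\[
\ker(S^2U^*\otimes U\to U^*)\cong S^3U^* .
\]
Since $\mathrm{SL}_2(\bC)$ has an open orbit on the projective space of binary cubics, (\ref{it:general}) holds for $m=6$. For $m>6$ we use in addition the automorphisms which add arbitrary linear forms in $z_0,\dots,z_5$ to $z_6,\dots,z_{m-1}$.

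For (\ref{it:special}), consider the projection $X_0\to\bP^{m-1}$. Its fiber over $z$ is a projective space of dimension $3-\rk M_0(z)\ge1$. By Blanchard's lemma \cite{Bla56}, the action of $\Aut^0X_0$ descends to $\bP^{m-1}$, and it preserves the rank of $M_0(z)$. The locus of rank $0$ is $\Lambda=\{z_0=\dots=z_4=0\}$, and the locus of rank $\le1$ is the cone with vertex $\Lambda$ over the rational normal quartic in $\bP^4$. Projecting from $\Lambda$ gives a dominant equivariant rational map $X_0\dashrightarrow\bP^4$, where $\Aut^0X_0$ acts on $\bP^4$ through the stabilizer $\mathrm{PGL}_2(\bC)$ of the quartic. This group has dimension $3$, so there is no open orbit.
\end{proof}

\begin{rem}
Our methods do not decide Question~\ref{qu:tangent} for $n\ge4$. Every section of a twist of $T_{\bP^n}$ has zeros. So Proposition~\ref{prop:degen} would require a rank-$2$ bundle $A$ on $\bP^n$ with $c_1(A)=0$, $c_2(A)=\deg Z>0$ and $H^0(A)\ne0$, and we know of no such bundle for $n\ge4$.

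Among products of projective spaces, the only undecided cases are $\bP^1\times\bP^n$ with $n\ge3$. By \cite[Thm.~3.4 and Cor.~4.2]{Sch16}, a non-almost homogeneous projective global deformation of one of these would come from a nontrivial degeneration of $\sO_{\bP^n}^{\oplus2}$.
\end{rem}

\end{document}
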